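\documentclass[12pt,a4paper]{article}
\usepackage{times}
\usepackage[a4paper]{geometry}
\usepackage{amsthm,amsmath,amssymb}

\newcommand{\td}{\operatorname{td}}
\newcommand{\PP}{\mathcal{P}}

\newtheorem{definition}{Definition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{corollary}[definition]{Corollary}

\begin{document}
\title{Vertex Ranking and Excluded Minors:\\ The Exponent Is Two}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the obstructions to small treedepth (i.e., vertex ranking
number). Let $f(k)$ be the largest treedepth of a graph that has
treewidth less than $k$, no complete binary tree with $k$ levels as a
minor, and no path with $2^k$ vertices. Kawarabayashi and Rossman
proved that $f$ is bounded by a polynomial. The best known bounds are
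$\Omega(k^2)$ and $O(k^3)$, the latter due to Czerwi\'nski, Nadara and
Pilipczuk.

We prove that $f(k)=O(k^2\log k)$, which determines the exponent. More
generally, a graph with treewidth less than $t$, no complete binary
tree with $h$ levels as a minor, and no path with $2^\ell$ vertices has
treedepth $O(h(\ell+t\log t))$. The previous bound was $O(h\ell t)$.
The proof treats the treedepth as the
cost of stabbing connected subgraphs online.

As an application, bounded-depth formulas for colored subgraph
isomorphism with a pattern of treedepth $d$ require size
$n^{\Omega(\sqrt d/\log d)}$. This improves the bound
$n^{\tilde\Omega(d^{1/3})}$ of Kush and Rossman.
\end{abstract}

\section{Introduction}

A \emph{vertex ranking} of a graph $G$ is a coloring of its vertices by
integers in which the largest color of every connected subgraph appears
there exactly once. The least number of colors in a vertex ranking is
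the \emph{treedepth} of $G$, denoted by $\td(G)$.

Let $B_h$ denote the complete binary tree with $h$ levels (and $2^h-1$
vertices). Each of the following implies that $\td(G)\geq k$:
treewidth at least $k$, a $B_k$ minor, or a path with $2^k$ vertices.
Let $f(k)$ be the largest treedepth of a graph that has none of the
three. The growth of $f$ measures how well these obstructions
characterize treedepth.

Kawarabayashi and Rossman~\cite{KR} proved that $f(k)=O(k^5\log^2k)$.
Czerwi\'nski, Nadara and Pilipczuk~\cite{CNP} improved this to
$O(k^3)$. A cubic bound also follows from two later theorems.
Groenland et al.~\cite{GJNW} showed that a graph with treewidth less
than $t$ and no $B_h$ minor has pathwidth $O(th)$. Hatzel et
al.~\cite{H} showed that a graph with pathwidth less than $p$ and no
path with $2^\ell$ vertices has treedepth $O(p\ell)$. Each of these
theorems is tight on its own, and together they give $O(h\ell t)$. On
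the other hand, trees show that $f(k)=\Omega(k^2)$. To the best of our
knowledge, the exponent has remained open between $2$ and $3$.

Our main result (Theorem~\ref{thm:main}) replaces $O(h\ell t)$ by
$O(h(\ell+t\log t))$. Hence $f(k)=O(k^2\log k)$, and the exponent is
$2$. The bound is tight up to a constant factor when
$\ell\geq t\log t$ and $\ell\geq2\log h$. For $f$ itself, a gap of a
factor $\log k$ remains.

\paragraph{Relation to online hitting sets.}
Even and Smorodinsky~\cite{ES} proved that the vertex ranking number of
$G$ is the best deterministic competitive ratio for stabbing connected
subgraphs of $G$ online. Their reduction from algorithms to colorings
queries the algorithm only on decreasing chains of subgraphs. Similarly, by
the standard recursion for treedepth, to bound the treedepth it
suffices to stab such chains cheaply.

In a tree, this is done by at most $h$ binary searches, each along a
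path and each taking at most $\ell$ steps. In a general graph, every
step may have to choose a separator of size $t$, which explains the
bound $h\ell t$. We show that a search cannot be expensive without a
reason. If its steps cost about $w$ points, then $w$ disjoint paths
cross the subgraphs being searched. If many of these subgraphs contain
parts that avoid the paths, then the paths add $w$ levels to a binary
tree, rather than one. The cost $w\ell$ of the search is charged to
these $w$ levels.

Three ingredients have antecedents. The parameter $b$ that we use to
detect binary trees is from~\cite{GJNW}. Charging the size of separators
to a family of disjoint paths is the idea behind~\cite{H}. Removing
paths one at a time from a system of paths and connected sets, with a
pigeonhole choice at each step, is familiar from proofs of the grid
theorem (e.g.,~\cite{RST,LS}).

\paragraph{Applications.}
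The function $f$ is the link between treedepth and formula lower bounds
for subgraph isomorphism, and through them, the homomorphism
preservation theorem for finite structures~\cite{Ros17,KuR}. In both,
our result replaces a cubic relation by a quadratic one, up to
logarithmic factors.

\paragraph{Organization.}
Section~\ref{sec:prelim} contains definitions and basic facts.
Section~\ref{sec:trees} treats trees and gives the lower bound. We
prove the main result in Section~\ref{sec:main} and apply it in
Section~\ref{sec:formulas}. Section~\ref{sec:disc} lists open problems.

\section{Preliminaries}\label{sec:prelim}

Logarithms are to base $2$. Fix a graph $G$. A \emph{range} is a set of
vertices that is empty or induces a connected subgraph. We identify a
set of vertices with the subgraph that it induces, and we set
$\td(\emptyset)=0$. Clearly, $\td(D)\leq\td(C)$ if $D\subseteq C$.

\paragraph{The chain game.}
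The \emph{chain game} on a range $C$ is played by an algorithm and an
adversary. The current range $D$ is initially $C$. In each round, the
algorithm chooses a nonempty set $S\subseteq D$ and pays $|S|$. The
adversary then replaces $D$ by a range contained in $D\setminus S$. The
game ends when $D$ is empty. The following restates the standard
recursion for treedepth, and resembles
the two reductions of~\cite{ES}.

\begin{proposition}\label{prop:game}
The least worst-case cost of an algorithm in the chain game on $C$ is
$\td(C)$. It is attained by an algorithm that chooses one vertex in
each round.
\end{proposition}
\begin{proof}
Given a ranking, choose the vertex of largest color in the current
range. The largest color decreases in every round. Conversely, suppose
that an algorithm of cost $k$ begins with $S$. By induction on $|C|$,
every component of $C\setminus S$ has a ranking with colors in
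$\{1,\ldots,k-|S|\}$. Give the vertices of $S$ distinct larger colors.
\end{proof}

\paragraph{Heavy ranges.}
Let $j\geq1$ be an integer. A range $A$ is \emph{$j$-heavy} if
$\td(A)\geq j$. For a set $U$ of vertices, let $\nu_j(U)$ be the largest
number of pairwise disjoint $j$-heavy ranges contained in $U$. The
function $\nu_j$ is \emph{superadditive}, namely,
$\nu_j(U)+\nu_j(U')\leq\nu_j(U\cup U')$ for disjoint $U$ and $U'$. The
next lemma is standard.

\begin{lemma}\label{lem:bag}
Suppose that $G$ has treewidth less than $t$, and let $\nu$ be a
nonnegative superadditive function on sets of vertices. Every set $U$
has a subset $S$ with $|S|\leq t$ such that $\nu(D)\leq\nu(U)/2$ for
every component $D$ of $U\setminus S$.
\end{lemma}
\begin{proof}
Take a tree decomposition of $U$ with bags of size at most $t$. Suppose
that, for every node $x$, removing the bag of $x$ leaves a component
$D_x$ with $\nu(D_x)>\nu(U)/2$. The bags that meet $D_x$ all lie in one
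branch at $x$. Let $x$ point to its neighbor in this branch. Some two
nodes $x$ and $y$ point to each other. Then $D_x$ and $D_y$ are
disjoint, which contradicts superadditivity.
\end{proof}

\paragraph{Triads.}
We measure binary trees by a parameter from~\cite{GJNW}.

\begin{definition}
Three pairwise disjoint nonempty ranges in a range $C$ form a
\emph{triad} in $C$ if every two of them are joined by a path in $C$
that avoids the third. Let $b(\emptyset)=0$. For a nonempty range $C$,
let
\[
b(C)=1+\max\,\min\{b(A_1),b(A_2),b(A_3)\},
\]
where the maximum is over the triads $A_1,A_2,A_3$ in $C$, and is $0$
if there are none.
\end{definition}

Note that $b(D)\leq b(C)$ for ranges $D\subseteq C$, and that every
triad in $C$ has a member $A$ with $b(A)\leq b(C)-1$.

\begin{lemma}[cf.~\cite{GJNW}]\label{lem:minor}
If $b(C)\geq j\geq1$, then for every $v\in C$, the range $C$ contains a
$B_j$ minor in which the branch set of the root contains $v$.
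\end{lemma}
\begin{proof}
The case $j=1$ is trivial. Let $j\geq2$, and take a triad
$A_1,A_2,A_3$ with $b(A_i)\geq j-1$ for every $i$. Take a shortest path
in $C$ from $v$ to $A_1\cup A_2\cup A_3$, and assume that it ends in
$A_3$. For $i=1,2$, take a path from $A_3$ to $A_i$ that avoids
$A_{3-i}$, and let $v_i$ be its first vertex in $A_i$. The branch set
of the root consists of the first path, of $A_3$, and of the parts of
the other two paths that precede $v_1$ and $v_2$. Apply induction to
$(A_1,v_1)$ and $(A_2,v_2)$.
\end{proof}

\begin{lemma}\label{lem:line}
Let $A_1,\ldots,A_N$ be pairwise disjoint nonempty ranges in a range
$C$, no three of which form a triad in $C$. They can be numbered so
that, whenever $a<i<c$, every path in $C$ from $A_a$ to $A_c$ meets
$A_i$.
\end{lemma}
\begin{proof}
Contract each $A_i$ to a vertex, and take a minimal subtree that
contains these $N$ vertices. Its leaves are among them, and three
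leaves would give a triad. Hence the subtree is a path, and we number
the ranges along it. If $a<i<c$, then this path joins $A_a$ to $A_i$
avoiding $A_c$, and it joins $A_i$ to $A_c$ avoiding $A_a$. Since the
three ranges are not a triad, no path joins $A_a$ to $A_c$ avoiding
$A_i$.
\end{proof}

\section{Special Case: Trees}\label{sec:trees}

The bounds in this section are essentially known (see~\cite{KR,CNP}).
We prove them in terms of the chain game.

\begin{proposition}\label{prop:trees}
Let $h\geq3$ and $\ell>\log h$ be integers. The largest treedepth of a
tree with no $B_h$ minor and no path with $2^\ell$ vertices is at least
$\lfloor (h-1)/2\rfloor\cdot\lfloor\ell-\log h\rfloor$ and at most
$(h-1)\ell$.
\end{proposition}
\begin{proof}
For the lower bound, let $m=\lfloor(h-1)/2\rfloor$ and
$a=\lfloor\ell-\log h\rfloor$. Let $T_0$ be empty. The tree $T_i$
consists of a path with $2^a$ vertices, called its \emph{spine}, and a
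copy of $T_{i-1}$ for each vertex of the spine. Each nonempty copy is
attached to its vertex by an edge from its own spine.

A path in $T_m$ meets at most $2m-1$ spines, so it has fewer than
$2^\ell$ vertices. Suppose that $T_i$ has a $B_j$ minor with $j\geq3$,
or equivalently, a subdivision of $B_j$. The subdivision meets the
spine in a subpath, which misses one of the four subtrees two levels
below the root. Thus $T_{i-1}$ has a $B_{j-2}$ minor. It follows that
$T_m$ has no $B_{2m+1}$ minor.

In the chain game on $T_i$, the adversary keeps a subpath of the spine
together with the attached copies. Every chosen vertex spoils one
position of the subpath, and the adversary retains the longer side.
After $a$ rounds at least one position is left, and the game continues
in its copy of $T_{i-1}$. Hence $\td(T_m)\geq am$.

For the upper bound, root the tree. Let $s(v)$ be the largest $j$ such
that the subtree of $v$ has a $B_j$ minor with $v$ in the branch set of
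the root. The value of a vertex is at least that of each child, and it
is larger than any value shared by two children. So the vertices of
maximum value form a path $Q$ that starts at the root. As long as the
current range meets $Q$, the algorithm chooses the middle vertex of the
intersection. After at most $\ell$ rounds, the current range lies in a
subtree of smaller value. This happens at most $h-1$ times.
\end{proof}

\section{The Main Result}\label{sec:main}

\begin{theorem}\label{thm:main}
Let $t\geq2$, $h$ and $\ell$ be positive integers. If $G$ has treewidth
less than $t$, no $B_h$ minor, and no path with $2^\ell$ vertices, then
\[
\td(G)\leq(h-1)\bigl(48\,\ell+24\,t\,(4\lceil\log t\rceil+7)\bigr).
\]
\end{theorem}

Taking $t=h=\ell=k$ in Theorem~\ref{thm:main} and
Proposition~\ref{prop:trees} gives the following.

\begin{corollary}
$(\frac12-o(1))\,k^2\leq f(k)\leq O(k^2\log k)$.
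\end{corollary}

Throughout this section, $G$ is as in Theorem~\ref{thm:main}, and
\[
\lambda=4\lceil\log t\rceil+7,\qquad \Lambda=t\lambda .
\]
We prove that $\td(C)\leq(48\ell+24\Lambda)\,b(C)$ for every range $C$.
First, we give two algorithms for the chain game. They show that a
range of large treedepth contains many disjoint heavy ranges. The second
algorithm is cheaper, and it works unless there is a triad or a family
of paths crossing many heavy ranges. Next, we show how such a family
increases $b$. A potential function then combines the two parts.

\subsection{Two Algorithms for the Chain Game}

\begin{lemma}\label{lem:split}
Let $C$ be a range, and let $j\geq1$ and $s\geq0$ be integers.
\begin{enumerate}
\item[(i)] If $\nu_j(C)<2^s$, then $\td(C)\leq j-1+ts$.
\item[(ii)] If $\td(C)>ts$, then $C$ contains $2^s$ pairwise disjoint
ranges of treedepth at least $\td(C)-ts$.
\end{enumerate}
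\end{lemma}
\begin{proof}
While the current range $D$ satisfies $\nu_j(D)\geq1$, the algorithm
chooses the set given by Lemma~\ref{lem:bag} for $D$ and $\nu_j$. Each
round costs at most $t$ and at least halves $\nu_j$. After at most $s$
rounds, $\nu_j(D)=0$, so $\td(D)\leq j-1$. By
Proposition~\ref{prop:game}, the game can be finished at cost $j-1$,
and (i) follows. For (ii), apply (i) with $j=\td(C)-ts$.
\end{proof}

\begin{lemma}\label{lem:thin}
Let $C$ be a $j$-heavy range, and let $W\geq1$ be an integer. Suppose
that $C$ contains neither of the following:
\begin{enumerate}
\item[(i)] a triad of $j$-heavy ranges;
\item[(ii)] $W$ pairwise disjoint paths and $2^\lambda$ pairwise
disjoint $j$-heavy ranges such that each of the paths meets each of the
ranges.
\end{enumerate}
Then $\td(C)\leq j-1+3W\log\nu_j(C)+t(\lambda+2)$.
\end{lemma}
\begin{proof}
Let $M=2^\lambda$. Every range in $C$ also contains neither (i) nor
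(ii). Suppose that the current range $D$ satisfies
$N=\nu_j(D)\geq4M$. Take pairwise disjoint $j$-heavy ranges
$A_1,\ldots,A_N$ in $D$, numbered as in Lemma~\ref{lem:line}. Let
$i=\lfloor(N-M)/2\rfloor$ and $i'=i+M+1$. Note that $i\geq N/4$, and
that at least $i$ of the ranges have index at least $i'$.

Every path in $D$ from $A_i$ to $A_{i'}$ meets the $M$ ranges between
them. Since (ii) is excluded, there are no $W$ disjoint such paths. By
Menger's theorem, some set $S\subseteq D$ with $|S|<W$ meets all paths
in $D$ from $A_i$ to $A_{i'}$. The algorithm chooses $S$.

A path in $D$ from $A_1\cup\cdots\cup A_i$ to
$A_{i'}\cup\cdots\cup A_N$ meets both $A_i$ and $A_{i'}$, and hence it
meets $S$. Therefore the next range $D'$ is disjoint from at least $i$
of the ranges $A_1,\ldots,A_N$. These can be added to any packing of
$j$-heavy ranges in $D'$, so $\nu_j(D')\leq N-i\leq3N/4$.

After at most $\log_{4/3}\nu_j(C)\leq3\log\nu_j(C)$ such rounds, the
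current range satisfies $\nu_j<2^{\lambda+2}$. By
Lemma~\ref{lem:split}(i), the rest of the game costs at most
$j-1+t(\lambda+2)$.
\end{proof}

\subsection{Meshes}

\begin{definition}
Let $r\geq1$ be an integer. An \emph{$r$-mesh} in a range $C$ consists
of a family $\PP$ of pairwise disjoint paths in $C$, and $2^{\lambda r}$
pairwise disjoint ranges in $C$, called \emph{zones}. Every zone must
meet at least $r$ of the paths. The mesh is \emph{small} if
$|\PP|\leq t$.
\end{definition}

The paths may visit the zones in any order and any number of times. A
small $r$-mesh has $r\leq t$, so it satisfies the inequality required
in the next lemma.

\begin{lemma}\label{lem:mesh}
Consider an $r$-mesh in $C$ with $|\PP|+4tr\leq5t^2$. Suppose that every
zone $Z$ contains a range $L_Z$, possibly empty, such that at least $r$
paths of $\PP$ meet $Z$ and avoid $L_Z$. Then
\[
b(C)\geq r+\min_Z b(L_Z).
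\]
\end{lemma}
\begin{proof}
The proof is by induction on $r$. Let $a=\min_Z b(L_Z)$ and $p=5t^2$.
The choice of $\lambda$ gives $2^\lambda\geq4p^2$.

For each zone $Z$, start with $L_Z$ and add vertices of $Z$ one at a
time, so that the set remains a range. Stop as soon as the set meets
$r$ paths that avoid $L_Z$. Let $Q_Z$ be the path that contains the last
vertex added, and let $Y_Z$ be the set just before this vertex was
added. Then $Y_Z$ is a range that contains $L_Z$, avoids $Q_Z$, and
meets $r-1$ paths that avoid $L_Z$. If $Y_Z$ is nonempty, then it has a
neighbor on $Q_Z$. Some path $Q$ equals $Q_Z$ for
$m\geq2^{\lambda r}/p$ zones. We discard all the other zones.

Suppose that $r=1$. If $a=0$, there is nothing to prove. Otherwise,
every $Y_Z$ is nonempty and satisfies $b(Y_Z)\geq a$. Since $m\geq3$,
there are three such sets, and they form a triad by way of $Q$.

Suppose that $r\geq2$, so that every $Y_Z$ is nonempty and
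$m\geq16p^3\geq16t$. Let $\nu(U)$ be the number of sets $Y_Z$ contained
in $U$. Apply Lemma~\ref{lem:bag} to $C\setminus Q$, and again to each
of the at most three resulting components with $\nu>m/4$. We obtain a
set $S$ with $|S|\leq4t$ such that every component of
$C\setminus(Q\cup S)$ has $\nu\leq m/4$.

Removing $S$ cuts the paths of $\PP\setminus\{Q\}$ into at most
$|\PP|+4t\leq p$ subpaths. At most $4t\leq m/4$ of the sets $Y_Z$ meet
$S$. Each of the other sets $Y_Z$ lies in one component of
$C\setminus(Q\cup S)$. It meets at least $r-1\geq1$ subpaths that avoid
$L_Z$, and these subpaths lie in the same component. In particular, at
most $p$ components have $\nu>0$.

The two components with the largest values of $\nu$ contain at most
$m/2$ of the sets $Y_Z$. Hence the remaining components contain at least
$m/4$ of them. It follows that there are three components
$C_1,C_2,C_3$ with
\[
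\nu(C_i)\geq\frac{m}{4p}\geq\frac{2^{\lambda r}}{4p^2}
\geq2^{\lambda(r-1)} .
\]
The subpaths in $C_i$, together with $2^{\lambda(r-1)}$ of the sets
$Y_Z$ in $C_i$, form an $(r-1)$-mesh. It satisfies the hypotheses of
the lemma with the same ranges $L_Z$. By induction,
$b(C_i)\geq a+r-1$. Finally, each $C_i$ avoids $Q$ and has a neighbor
on $Q$. Thus $C_1,C_2,C_3$ form a triad, and $b(C)\geq a+r$.
\end{proof}

\subsection{Reduced Ranges}

Define the \emph{potential} of a range $C$ by
\[
\varphi(C)=\td(C)-6\Lambda\,b(C).
\]
For ranges $D\subseteq C$, we have
\begin{equation}\label{eq:phi}
\varphi(C)-\varphi(D)=\td(C)-\td(D)-6\Lambda\,(b(C)-b(D))
\leq\td(C)-\td(D).
\end{equation}
A range $C$ is \emph{reduced} if $\varphi(D)\leq\varphi(C)$ for every
range $D\subseteq C$, including the empty one. Every range $C$ contains
a reduced range of potential at least $\varphi(C)$, namely, any range
in $C$ of maximum potential.

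\begin{lemma}\label{lem:dich}
Let $C$ be a nonempty reduced range, and let $w\geq1$ be a power of
two. Then $C$ contains one of the following:
\begin{enumerate}
\item[(a)] at least $2^{\Lambda/(4w)}$ pairwise disjoint ranges of
treedepth at least $\td(C)-3\Lambda$;
\item[(b)] a small $w$-mesh whose zones have treedepth at least
$\td(C)-3w\Lambda$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $k=\td(C)$ and $j=k-3\Lambda$. Since
$\varphi(C)\geq\varphi(\emptyset)=0$ and $b(C)\geq1$, we have
$k\geq6\Lambda$, and so $j\geq1$. If $2w>t$, then
Lemma~\ref{lem:split}(ii) with $s=3\lambda$ gives (a), because
$3\lambda=3\Lambda/t\geq\Lambda/(4w)$. From now on, assume that
$2w\leq t$.

There is no triad of $j$-heavy ranges in $C$. Indeed, one of its members
would have $b$ at most $b(C)-1$, and hence potential at least
$\varphi(C)-3\Lambda+6\Lambda$. If $C$ also does not contain structure
(ii) of Lemma~\ref{lem:thin} with $W=2w$, then that lemma gives
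\[
3\Lambda\leq6w\log\nu_j(C)+t(\lambda+2)
\leq6w\log\nu_j(C)+\tfrac32\Lambda .
\]
Thus $\log\nu_j(C)\geq\Lambda/(4w)$, and (a) holds.

In the remaining case, $C$ contains a family $\PP$ of $2w$ disjoint
paths, and $2^\lambda$ disjoint $j$-heavy ranges that meet all of them.
We prove the following statement for $r=1,2,4,\ldots,w$.
\begin{quote}
$(*_r)$\quad There are $2^{\lambda r}$ pairwise disjoint ranges in $C$,
each of which has treedepth at least $k-(2r+1)\Lambda$ and meets more
than $2w-r$ paths of $\PP$.
\end{quote}
Statement $(*_1)$ holds, and $(*_w)$ implies (b).

Assume $(*_r)$ for some $r<w$. Its ranges are the zones of a small
$r$-mesh. Let $\theta=k-(4r+1)\Lambda$. Call a range $L$ in a zone $Z$
\emph{free} if $\td(L)\geq\theta$ and $L$ avoids at least $r$ of the
paths that meet $Z$. Suppose that every zone contains a free range. By
Lemma~\ref{lem:mesh}, some free range $L$ has $b(L)\leq b(C)-r$. Then
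\[
\varphi(L)\geq\varphi(C)-(4r+1)\Lambda+6r\Lambda>\varphi(C),
\]
which is impossible because $C$ is reduced.

Hence some zone $Z$ contains no free range. In particular, the empty
range is not free, so $\theta>0$. Thus
$\td(Z)\geq\theta+2r\Lambda>2r\Lambda$. By Lemma~\ref{lem:split}(ii)
with $s=2\lambda r$, the zone $Z$ contains $2^{2\lambda r}$ pairwise
disjoint ranges of treedepth at least $\theta$. None of them is free,
so each meets more than $2w-2r$ paths. This proves $(*_{2r})$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

\begin{lemma}\label{lem:step}
Every nonempty range $C$ contains a range $L$, possibly empty, such that
$b(L)<b(C)$ and
\[
\td(C)-\td(L)\leq(48\ell+24\Lambda)\,(b(C)-b(L)).
\]
\end{lemma}
\begin{proof}
If $\td(C)\leq\Lambda$, take $L=\emptyset$. Otherwise, by
Lemma~\ref{lem:split}(ii), $C$ contains $2^\lambda$ pairwise disjoint
nonempty ranges of treedepth at least $\td(C)-\Lambda$. If three of
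them form a triad, take for $L$ the member of the triad with the
smallest value of $b$. If not, then by Lemma~\ref{lem:line}, a single
path in $C$ meets all of them. In this case they are the zones of a
small $1$-mesh.

Let $E=24\ell+12\Lambda$. Say that a power of two $w$ is
\emph{attained} if $C$ contains a small $w$-mesh in which every zone
has potential at least $\varphi(C)-wE$. By~\eqref{eq:phi}, the value
$w=1$ is attained, and every attained value is at most $t$. Let $w$ be
the largest attained value, and fix a mesh that attains it. Let $X$ be
the set of vertices on its paths. Then $|X|<t\,2^\ell$.

Fix a zone $Z$. We construct reduced ranges
$Z\supseteq D_0\supseteq D_1\supseteq\cdots$ that satisfy
\begin{equation}\label{eq:inv}
\varphi(D_i)\geq\varphi(Z)-3\Lambda i
\qquad\text{and}\qquad
|D_i\cap X|\leq|X|\cdot2^{-i\Lambda/(8w)} .
\end{equation}
Let $D_0$ be a range of maximum potential in $Z$. We stop as soon as
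$D_i\cap X=\emptyset$.

Suppose that $D_i$ meets $X$. By~\eqref{eq:inv}, we have
$i\Lambda/(8w)\leq\ell+\log t$. Since $\Lambda\geq8\log t$, this gives
\begin{equation}\label{eq:time}
3\Lambda i\leq24w\ell+3w\Lambda .
\end{equation}
Apply Lemma~\ref{lem:dich} to $D_i$ with the parameter $2w$. In case
(b), we would obtain a small $2w$-mesh whose zones have potential at
least
\[
\varphi(D_i)-6w\Lambda\geq\varphi(C)-wE-24w\ell-9w\Lambda
\geq\varphi(C)-2wE .
\]
This contradicts the choice of $w$, so case (a) holds. Among the ranges
given by (a), take one with the fewest vertices of $X$, and let
$D_{i+1}$ be a range of maximum potential in it. By~\eqref{eq:phi}, the
range $D_{i+1}$ satisfies~\eqref{eq:inv}.

By~\eqref{eq:time}, the construction stops. It ends with a range
$L_Z\subseteq Z$ that avoids $X$ and satisfies
\[
\varphi(L_Z)\geq\varphi(Z)-(24w\ell+3w\Lambda)-3\Lambda
\geq\varphi(C)-w(48\ell+18\Lambda).
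\]
Such a range exists in every zone. By Lemma~\ref{lem:mesh} with $r=w$,
one of them, say $L$, satisfies $d=b(C)-b(L)\geq w$. Therefore
\[
\td(C)-\td(L)=\varphi(C)-\varphi(L)+6\Lambda d
\leq(48\ell+24\Lambda)\,d .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:step} and induction on $b(C)$, every range $C$
satisfies $\td(C)\leq(48\ell+24\Lambda)\,b(C)$. By
Lemma~\ref{lem:minor}, $b(C)\leq h-1$. Apply this to each component of
$G$.
\end{proof}

\section{Formula Size and Homomorphism Preservation}\label{sec:formulas}

Fix a pattern graph $F$. An instance of \emph{colored $F$-subgraph
isomorphism} is a graph whose vertices are partitioned into classes of
size $n$, one for each vertex of $F$. The question is whether it
contains a copy of $F$ with every vertex in its own class. Let
$\alpha(F)$ be the infimum of the numbers $c$ for which this problem has
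formulas of bounded depth, unbounded fan-in, and size $O(n^c)$. It is
known that $\alpha(F)\leq\td(F)$. Kush and Rossman~\cite{KuR} proved
that $\alpha(F)=\tilde\Omega(\td(F)^{1/3})$. We use the same four
published results as they do:
\begin{enumerate}
\item[(i)] $\alpha(F')\leq\alpha(F)$ if $F'$ is a minor of
$F$~\cite{LRR};
\item[(ii)] $\alpha(F)=\Omega(t/\log t)$ if $F$ has treewidth
$t\geq2$~\cite{LRR};
\item[(iii)] $\alpha(P_m)=\Omega(\log m)$ for the path $P_m$ with $m$
vertices~\cite{Ros18,KuR};
\item[(iv)] $\alpha(B_h)=\Omega(h)$~\cite{KuR}.
\end{enumerate}

\begin{corollary}\label{coro:formula}
Let $x=2+\alpha(F)$. Then $\td(F)=O(x^2\log^2x)$. In particular,
$\alpha(F)=\Omega(\sqrt d/\log d)$ for every pattern $F$ of sufficiently
large treedepth $d$.
\end{corollary}
\begin{proof}
By (i)--(iv), the graph $F$ satisfies the hypotheses of
Theorem~\ref{thm:main} with $t=O(x\log x)$, $\ell=O(x)$ and $h=O(x)$.
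\end{proof}

Let $\Phi$ be a first-order sentence of quantifier rank $k$ that is
preserved under homomorphisms on finite structures.
Rossman~\cite{Ros17} showed that the Gaifman graph $F$ of every minimal
model of $\Phi$ has $\alpha(F)=O(k)$. Moreover, if all these graphs have
treedepth at most $d$, then $\Phi$ is equivalent on finite structures
to an existential-positive sentence of quantifier rank at most $d$.
Corollary~\ref{coro:formula} therefore gives the following improvement
of the bound $\tilde O(k^3)$ in~\cite{KuR}.

\begin{corollary}
If a first-order sentence of quantifier rank $k\geq2$ is preserved
under homomorphisms on finite structures, then it is equivalent on
finite structures to an existential-positive sentence of quantifier
rank $O(k^2\log^2k)$.
\end{corollary}

\section{Discussion}\label{sec:disc}

Two questions are left open.
\begin{enumerate}
\item Is $f(k)=\Theta(k^2)$? The logarithm in Theorem~\ref{thm:main}
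comes from Lemma~\ref{lem:mesh}, which loses a factor $t^{O(1)}$ in the
number of zones for each level of the binary tree.
\item Can one find, in polynomial time, either a ranking with
$\tilde O(k^2)$ colors or a certificate of one of the three
obstructions? Our proof uses the exact values of $\td$ and $b$ on
subgraphs, so it does not give such an algorithm.
\end{enumerate}

\end{document}
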